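\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Discrete and embedded eigenvalues: a short proof]{A short proof of
Remling's theorem on discrete and embedded eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Remling showed that a discrete Schr\"odinger operator can have an embedded eigenvalue
although its $n$th discrete eigenvalue lies within $e^{-cn^2}$ of the essential spectrum.
We give a proof of about one page. The potential consists of finite pieces of the sequence
$(-1)^m/m$, written backwards, and the eigenfunction is an explicit product.
The same proof gives a doubly exponential rate.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns the difference equation
\begin{equation}
\label{se}
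u(n+1)+u(n-1)+V(n)u(n)=Eu(n) \qquad (n\ge 1)
\end{equation}
and the self-adjoint operator $H$ on $\ell_2(\mathbb N)$ given by its left-hand side
with $u(0)=0$. All potentials will be real and tend to zero. Thus $\sigma_{ess}(H)=[-2,2]$,
and the remaining spectrum consists of eigenvalues $E_1,E_2,\ldots$. We number these so that
\[
d_n=|E_n|-2
\]
is non-increasing, with $d_n=0$ if there are fewer than $n$ of them.

By a theorem of Damanik and Killip \cite{DK}, the spectrum on $[-2,2]$ is purely absolutely
continuous whenever there are only finitely many $E_n$. So an embedded eigenvalue forces
all the $d_n$ to be positive, and one may ask: \textit{How small can they be?}
Damanik, Killip, and Simon \cite{DKS} achieved $d_n\le e^{-cn}$, and Simon
\cite[Sect.\ 13.5]{Sim} conjectured that $\sum 1/\ln d_n^{-1}<\infty$ excludes embedded
singular spectrum. Remling \cite{Rem} refuted this with the following result.

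\begin{Theorem}[Remling]
\label{T1.1}
For a suitable potential $V$, both of the following hold:\\
(1) Equation \eqref{se} with $E=0$ has a non-zero solution $u\in\ell_2$.\\
(2) There is a $c>0$ with $d_n\le e^{-cn^2}$ for all $n$.
\end{Theorem}

His proof combines variation of constants, the asymptotic analysis of a Riccati type
recursion, oscillation theory, and a discrete Levinson theorem. We are not aware of a later
proof or of a faster rate. With a different potential, all of these tools can be avoided.

Put $W(m)=(-1)^m/m$ and fix positive even integers $M_1<M_2<\ldots$. Divide $\mathbb N$
into consecutive blocks $B_1,B_2,\ldots$ of lengths $|B_k|=M_{k+2}-M_k$, and let the values
of $V$ on $B_k$, from left to right, be
\begin{equation}
\label{defV}
W(M_{k+2}-1),\ W(M_{k+2}-2),\ \ldots,\ W(M_k).
\end{equation}

\begin{Theorem}
\label{T1.2}
The potential \eqref{defV} has the following properties:\\
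(1) Equation \eqref{se} with $E=0$ has a non-zero solution $u\in\ell_2$, provided that
\begin{equation}
\label{cond}
\sum_{k=1}^{\infty}\frac{M_{k+2}}{M_kM_{k+1}}<\infty .
\end{equation}
(2) $d_{2k-1}\le 1/M_k$ for all $k\ge 1$.
\end{Theorem}

Theorem \ref{T1.1} is the case $M_k=2^{k^2}$: the terms in \eqref{cond} are then
$2^{3+2k-k^2}$, and (2) with $k=\lceil n/2\rceil$ gives $d_n\le 2^{-n^2/4}$.
We may equally well take $M_k=2^{\lceil (3/2)^k\rceil}$. Now the terms in \eqref{cond} are at
most $2^{1-(3/2)^k/4}$, and we obtain
\[
d_n\le 2^{-(3/2)^{n/2}} .
\]
So the rate $e^{-cn^2}$, tentatively proposed in \cite{Rem} as the best possible one, can be
improved.

The idea behind \eqref{defV} is this. Damanik, Hundertmark, Killip, and Simon
\cite[Proposition 5.9]{DHKS} showed that $W$ creates no spectrum outside $[-2,2]$. It also just
fails to produce an $\ell_2$ solution at $E=0$. In \cite{DKS,Rem}, the missing decay is
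gained by increasing the coupling, and the eigenvalues created in this way must then be located.
We keep the coupling and instead use each stretch of $W$ twice. Eigenvalues can then arise only
from the joints between blocks, and each joint is a perturbation of rank two.
We run the pieces backwards because $W$ has an explicit growing solution at $E=0$, which
thereby becomes a decaying one.

Several ingredients are borrowed. Lemma \ref{L2.1} is the result of \cite{DHKS} just
mentioned, which is also the starting point of \cite{Rem}; our proof recasts the positive
solution at $E=2$ from \cite{DHKS} as an inequality between quadratic forms. Our eigenfunction
combines the product form of that solution with the sign pattern $+,+,-,-$ used in
\cite{DK,DKS}. Decoupling by finite rank perturbations is standard, and potentials of
von Neumann-Wigner type have often been assembled block by block for other purposes; see,
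for example, \cite{CLL,LL}. Our contribution is the choice \eqref{defV}.

Part (2) of Theorem \ref{T1.2} is proved in Sect.\ 2 and part (1) in Sect.\ 3, without using
any of the cited results. This completes the proof of Theorem \ref{T1.1}. Sect.\ 4 is a
supplement. It shows that the particular potential used in \cite{Rem} can also be treated by
elementary means, and it ends with a still faster example.

\section{Decoupling}
For an interval $I\subset\mathbb N$, let $H_I$ be the submatrix of $H$ with rows and columns
in $I$.

\begin{Lemma}
\label{L2.1}
Suppose that the values of $V$ on a finite interval $I$ are consecutive terms of the sequence
$W$, in forward or backward order. Then $\|H_I\|\le 2$.
\end{Lemma}
\begin{proof}
Relabel the sites so that the potential at $m$ is $W(m)$. Let $f$ be a real vector on these
sites, extended by zero. For $m\ge 1$,
\[
2|f(m)f(m+1)|\le \Bigl(1+\frac1m\Bigr)f(m)^2+\Bigl(1-\frac1{m+1}\Bigr)f(m+1)^2 ,
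\]
because the two coefficients are reciprocals. Use this for odd $m$, use $2|xy|\le x^2+y^2$ for
even $m$, and sum. The result is the upper sign in
\[
2\sum_{m\ge 1}|f(m)f(m+1)|\le\sum_{m\ge 1}\bigl(2\mp W(m)\bigr)f(m)^2 .
\]
Interchanging odd and even gives the lower sign. Hence $\pm\langle f,H_If\rangle\le 2\|f\|^2$.
\end{proof}

\begin{Lemma}
\label{L2.2}
If $\delta\ge 0$ and $\|H-F\|\le 2+\delta$ for some operator $F$ of rank at most $r$, then
$d_{r+1}\le\delta$.
\end{Lemma}
\begin{proof}
Otherwise $\|Hf\|>(2+\delta)\|f\|$ for all $f\ne 0$ in the span of the eigenvectors belonging to
$E_1,\ldots,E_{r+1}$. This span has dimension $r+1$, so it contains an $f\ne 0$ with $Ff=0$,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}(2)]
For each $i<k$, remove the two matrix entries of $H$ that connect $B_i$ with $B_{i+1}$.
This is a perturbation of rank at most $2k-2$, and it leaves
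\[
H_{B_1}\oplus\cdots\oplus H_{B_{k-1}}\oplus H_T,\qquad T=B_k\cup B_{k+1}\cup\ldots .
\]
The finite summands have norm at most $2$ by Lemma \ref{L2.1}. Since $|V|\le 1/M_k$ on $T$, the
last summand has norm at most $2+1/M_k$. Now apply Lemma \ref{L2.2}.
\end{proof}

\section{Telescoping products}
\begin{proof}[Proof of Theorem \ref{T1.2}(1)]
As the $M_k$ are even, the values of $V$ come in pairs
\[
V(2j-1)=-\frac1{m_j+1},\qquad V(2j)=\frac1{m_j},
\]
and along $B_k$ the number $m_j$ runs through $M_{k+2}-2,M_{k+2}-4,\ldots,M_k$. Define
\[
u(2j)=u(2j+1)=(-1)^jx_j,\qquad x_0=1,\qquad x_j=\frac{m_j}{m_j+1}\,x_{j-1} .
\]
At $n=2j-1$ and $n=2j$, the left-hand side of \eqref{se} equals $(-1)^j$ times
\[
x_j-x_{j-1}+\frac{x_{j-1}}{m_j+1}\qquad\text{and}\qquad x_j-x_{j-1}+\frac{x_j}{m_j},
\]
respectively. Both expressions vanish, so $u$ is a solution for $E=0$.

Since $m^2/(m+1)^2\le m/(m+2)$, passing through $B_i$ multiplies $x_j^2$ by at most
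\[
\frac{M_i}{M_i+2}\cdot\frac{M_i+2}{M_i+4}\cdots\frac{M_{i+2}-2}{M_{i+2}}=\frac{M_i}{M_{i+2}} .
\]
Moreover, $|u|$ is non-increasing and $|B_k|\le M_{k+2}$. Therefore
\[
\sum_{n\in B_k}u(n)^2\le M_{k+2}\prod_{i=1}^{k-1}\frac{M_i}{M_{i+2}}
=M_1M_2\,\frac{M_{k+2}}{M_kM_{k+1}},
\]
and \eqref{cond} shows that $u\in\ell_2$.
\end{proof}

Theorems \ref{T1.2} and \ref{T1.1} are now proved. If one wants $0$ to be an eigenvalue of $H$
itself, it suffices to add $1$ to $V(1)$, because $u(0)=u(1)$. The rank in Sect.\ 2 goes up by
at most one, so the new operator satisfies $d_{2k}\le 1/M_k$, and also $d_1\le\sup|V|<1$.
By the theorem of \cite{DK} quoted above, it has infinitely many eigenvalues outside $[-2,2]$.
So does the original operator, as the two differ by rank one.

\section{Positive solutions and sums of squares}
The potential used in \cite{Rem} is $V(n)=(-1)^nv_n$ with $v_1=v_2=0$ and
\begin{equation}
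\label{VR}
v_n=\frac{g_n}{n},\qquad g_n=1+\frac{b}{\ln n}\qquad (n\ge 3),
\end{equation}
where $b=2$. We now verify Theorem \ref{T1.1} for this potential too. Any $b>1$ will do if
(2) is only required for large $n$.

For the eigenvalues, we just need a replacement for Lemma \ref{L2.1}. We get it by keeping the
squares that were discarded there, in the manner of a ground state representation, and then
making an estimate of Bargmann type.

\begin{Lemma}
\label{L4.1}
Let $\gamma=1/(72b)$ and $I_k=\{n: e^{\gamma k^2}<n\le e^{\gamma(k+1)^2}\}$. For the potential
\eqref{VR}, we have $\|H_{I_k}\|\le 2$ for all large $k$.
\end{Lemma}
\begin{proof}
Throughout, $k$ is large; in particular, $g_n\le 2$ and $v_n\le 1$ at all sites that occur.
Fix a sign $s=\pm1$. Put $t_n=1+v_n$ if $sV(n)<0$ and $t_n=1$ otherwise. For real $f$ supported
by $I_k$, let $h_n=|f(n+1)|-t_n|f(n)|$. Expanding $h_n^2$ shows that
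\begin{equation}
\label{squares}
2\|f\|^2-s\langle f,Hf\rangle\ge\sum_n\frac{h_n^2}{t_n}-\sum_n\rho_nf(n)^2,
\end{equation}
where $\rho_n=t_n+t_{n-1}^{-1}-2+sV(n)$. Let $n\in I_k$. If $sV(n)<0$, then $\rho_n=0$.
Otherwise, since $g_{n-1}\ge g_n\ge 1$,
\[
\rho_n=\frac{g_n}{n}-\frac{g_{n-1}}{n-1+g_{n-1}}\le\frac{g_n}{n}-\frac{g_n}{n-1+g_n}
\le\frac{g_n(g_n-1)}{n^2}\le\frac{2b}{\gamma k^2n^2} .
\]

Let $J$ consist of $I_k$ and its left neighbor, and note that
$L:=\sum_{i\in J}1/i\le 3\gamma k$. As $f$ vanishes at the first point of $J$, the definition of
$h$ gives
\[
|f(n)|=\sum_{i\in J,\ i<n}h_i\prod_{i<l<n}t_l\qquad (n\in I_k).
\]
Every other $t_l$ equals $1$, and the remaining ones satisfy $t_l^2\le\exp(v_{l-1}+v_l)$. Thus
\[
\prod_{i<l<n}t_l^2\le\exp\sum_{l=i}^{n-1}v_l
\le\exp\Bigl(\frac1i+\ln\frac ni+\frac{bL}{\gamma k^2}\Bigr)\le\frac{2n}{i},
\]
and the Cauchy-Schwarz inequality yields $f(n)^2\le 2nL\|h\|^2$. Consequently,
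\[
\sum_n\rho_nf(n)^2\le\frac{4bL^2}{\gamma k^2}\,\|h\|^2\le 36b\gamma\|h\|^2=\frac12\|h\|^2 .
\]
Since $t_n\le 2$, the right-hand side of \eqref{squares} is non-negative.
\end{proof}

Let $k_0$ be so large that the lemma applies for $k\ge k_0$. Replace by zero the rows and columns
of $H$ that precede $I_{k_0}$, and decouple $I_{k_0},\ldots,I_{k-1}$ as in Sect.\ 2. This
perturbation has rank less than $2k+C$, for a fixed integer $C$, so Lemma \ref{L2.2} gives
$d_{2k+C}\le 2e^{-\gamma k^2}$ for large $k$. Hence $d_n\le e^{-cn^2}$ for large $n$. If $b=2$,
then $d_1\le\sup|V|=v_3<1$, so a smaller $c$ works for all $n$.

The $\ell_2$ solution comes from positivity.

\begin{Lemma}
\label{L4.2}
Let $V(n)=(-1)^nv_n$ be any potential with $v_{2j-1}\ge v_{2j}\ge 0$ for all $j\ge1$. Then
\eqref{se} with $E=0$ has a non-zero solution such that
\begin{equation}
\label{decay}
u(2j)^2+u(2j+1)^2\le\prod_{i=1}^j(1+v_{2i})^{-2} .
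\end{equation}
\end{Lemma}
\begin{proof}
With $u(n)=(-1)^{\lfloor n/2\rfloor}r_n$, the equation becomes $r_{n-1}=r_{n+1}+v_nr_n$.
Solve this downwards from $r_N=r_{N+1}>0$, and normalize so that $r_0+r_1=1$. Then
$r_0,\ldots,r_{N+1}\in[0,1]$. Letting $N\to\infty$ along a subsequence, we obtain a solution
$r\ge 0$ with $r_0+r_1=1$. The sums $S_n=r_n+r_{n+1}$ satisfy $S_{n-1}-S_n=v_nr_n\ge 0$, so
\[
S_{2j-2}-S_{2j}=v_{2j-1}r_{2j-1}+v_{2j}r_{2j}\ge v_{2j}S_{2j-1}\ge v_{2j}S_{2j} .
\]
Thus $S_{2j}\le S_{2j-2}/(1+v_{2j})$, which implies \eqref{decay}.
\end{proof}

For \eqref{VR}, we have $2\sum_{i\le j}\ln(1+v_{2i})=\ln j+b\ln\ln j+O(1)$. The right-hand side
of \eqref{decay} is therefore $O(1/(j\ln^bj))$, which is summable. This finishes the treatment of
Remling's potential.

Finally, Lemma \ref{L4.2} lets us run the pieces of $W$ forwards, and this improves even on the
doubly exponential rate. Let $M_1=2$, $M_{k+1}=2^{M_k}$, and let the $k$th block carry the values
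\[
W(M_k-1),\ W(M_k),\ \ldots,\ W(M_{k+1}^3-2).
\]
If $2j$ lies in this block and $V(2j)=1/m$, then telescoping as in Sect.\ 3 bounds the right-hand
side of \eqref{decay} by
\[
\frac{M_k}{m+2}\prod_{i=1}^{k-1}\frac{M_i}{M_{i+1}^3}\le\frac{8}{M_k^2\,m} .
\]
So the $k$th block contributes $O(M_k^{-2}\ln M_{k+1})=O(1/M_k)$ to the sum over $j$, and
$u\in\ell_2$. The argument of Sect.\ 2 gives $d_{2k-1}\le 1/(M_k-1)$, where $M_k$ is now a tower
of $k$ twos.

\end{document}
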